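\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbf R}
\newcommand{\B}{\mathbf B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Sharp uniqueness for the minimal surface equation]{Sharp uniqueness theorems and foliations for the minimal surface equation in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the minimal surface equation in an unbounded convex domain $\Omega\subsetneq\R^n$, $n\ge2$, with boundary value $l+\phi$, where $l$ is linear. For bounded uniformly continuous $\phi$, Jiang, Wang and Zhu proved that the solution is unique unless $\Omega$ is a half space, in which case the solutions foliate $\Omega\times\R$. We prove both statements for every uniformly continuous $\phi=o(|x|)$. Uniqueness holds for all uniformly continuous $\phi$ exactly when $\Omega$ contains no open cone. For merely continuous $\phi$ we find the exact growth threshold for uniqueness in every $\Omega$ other than a half space. In particular, bounded continuous boundary values need not determine the solution when $n\ge3$.
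\end{abstract}
\maketitle

\section{Introduction}
The Bernstein theorem for entire minimal graphs over $\R^n$ holds only for $n\le7$. Over proper convex subdomains the dimension plays no role: Edelen and Wang \cite{EW} proved that a minimal graph over such a domain is flat if its boundary value is linear. Jiang, Wang and Zhu \cite{JWZ} showed that the resulting description of the solutions persists when a bounded and uniformly continuous function is added to the boundary value. Their proof uses both hypotheses to obtain a uniformly elliptic equation for the difference of two solutions. Here we ask how far each hypothesis can be relaxed.

Throughout, $n\ge2$, $\Omega\subsetneq\R^n$ is an unbounded convex domain, $l$ is a linear function and $\phi:\R^n\to\R$ is continuous. We look for $u\in C^2(\Omega)\cap C^0(\bar\Omega)$ with
\begin{equation}\label{MSE}
\Div\left(\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}\right)=0\mbox{ in }\Omega
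\end{equation}
and
\begin{equation}\label{BV}
u=l+\phi\mbox{ on }\partial\Omega.
\end{equation}
No growth condition is imposed on $u$. Our main theorem replaces boundedness of $\phi$ by sublinear growth.

\begin{theorem}\label{main}
Let $\phi$ be uniformly continuous with $\phi(x)=o(|x|)$ as $|x|\to\infty$.
\begin{itemize}
\item[1.] If $\Omega$ is not a half space, then \eqref{MSE}-\eqref{BV} has exactly one solution.
\item[2.] If $\Omega=\R^n_+$, then for each $a\in\R$ there is exactly one solution $u_a$ with $u_a(e_n)=a$, and $(x,a)\mapsto(x,u_a(x))$ is a homeomorphism of $\Omega\times\R$ onto itself.
\end{itemize}
\end{theorem}

A uniformly continuous function grows at most linearly, so the only case left is that of linear growth. There the answer depends on the domain.

\begin{theorem}\label{linear}
Suppose that $\Omega$ is not a half space.
\begin{itemize}
\item[1.] If $\Omega$ contains no open cone, then \eqref{MSE}-\eqref{BV} has exactly one solution for every uniformly continuous $\phi$.
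\item[2.] If $\Omega$ contains an open cone, then there is a Lipschitz function $\phi$ for which \eqref{MSE}-\eqref{BV}, with $l=0$, has two different solutions.
\end{itemize}
\end{theorem}

Next we drop uniform continuity. Place the origin in $\Omega$ and set
\[
V(r)=|\Omega\cap B_r|,\qquad \Lambda(r)=1+\int_1^{\max\{r,1\}}\frac{t\,dt}{V(t)}.
\]
For example, $\Lambda$ is comparable to $r$ for a planar strip, and to $\log r$ for a planar wedge or a slab in $\R^3$. It is bounded for cones when $n\ge3$ and for slabs when $n\ge4$.

\begin{theorem}\label{continuous}
Suppose that $\Omega$ is not a half space.
\begin{itemize}
\item[1.] If $\phi(x)=o(\Lambda(|x|))$, then \eqref{MSE}-\eqref{BV} has exactly one solution.
\item[2.] There is a smooth function $\phi$ with $\phi(x)=O(\Lambda(|x|))$ for which \eqref{MSE}-\eqref{BV}, with $l=0$, has two different solutions.
\end{itemize}
\end{theorem}

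Most earlier work on uniqueness concerns the plane. Nitsche \cite{Ni} conjectured that continuous boundary values determine the solution in a domain contained in a wedge of angle less than $\pi$. This is false by an example of Collin \cite{Co}, and true for bounded boundary values by the work of Miklyukov \cite{Mi} and Hwang \cite{Hw}. Collin and Krust \cite{CK} bounded the growth of the difference of two solutions from below. The first part of Theorem \ref{continuous} combines their argument with a new upper bound for the solutions. Related results are due to Sa Earp and Rosenberg \cite{SR}, to Mazet \cite{Ma} for constant mean curvature graphs over strips, to Pigola, Rigoli and Setti \cite{PRS} on manifolds, and to Bildhauer and Fuchs \cite{BF} for planar integrals of linear growth.

In higher dimensions, Massari and Miranda \cite{MM} proved existence for continuous boundary values. The corresponding uniqueness problem was answered in \cite{JWZ} for bounded uniformly continuous ones. Theorem \ref{continuous} shows that uniqueness for arbitrary continuous boundary values fails in every unbounded convex domain, and it settles the bounded case.

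\begin{corollary}
Suppose that $\Omega$ is not a half space. The solution of \eqref{MSE} is unique for every bounded continuous boundary value if and only if $\int_1^\infty r\,dr/V(r)=\infty$.
\end{corollary}

Thus the theorem of Miklyukov and Hwang has no analogue in convex cones of dimension $n\ge3$, and uniform continuity cannot be omitted in \cite{JWZ}. Our uniqueness statements for uniformly continuous $\phi$ follow from a comparison theorem, which contains that of \cite{JWZ}.

\begin{theorem}\label{comparison}
Suppose that $\Omega$ is not a half space and that $\phi$ is uniformly continuous. If $\Omega$ contains an open cone, assume also that $\phi=o(|x|)$. If $u_1,u_2$ solve \eqref{MSE} and $u_1\le l+\phi\le u_2$ on $\partial\Omega$, then $u_1\le u_2$ in $\Omega$.
\end{theorem}

The difficulty with unbounded $\phi$ is that the graph can be almost vertical over regions of unbounded size, where the linearized equation degenerates. Our main tool is a boundary H\"older estimate for the linearized equation that needs no gradient bound (Proposition \ref{holder}). The examples rest on a different observation: a rapidly oscillating Dirichlet condition for \eqref{MSE} acts as a Neumann condition (Lemma \ref{neumann}). We do not decide whether the growth condition is also sharp in the second part of Theorem \ref{main}.

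Section \ref{S2} gives height estimates and existence, and Section \ref{S3} gives the linear estimate. Uniqueness is proved in Section \ref{S4} and the foliation theorem in Section \ref{S5}. The examples are constructed in Section \ref{S6}. Appendix \ref{SA} states the known results that we use and constructs an auxiliary function.

\section{Existence: height estimates and exhaustion}\label{S2}
Balls in $\R^n$ are written $B_r(x)$ and balls in $\R^{n+1}$ are written $\B_r(X)$; the center is omitted when it is the origin. A \emph{solution} in a convex domain $D$ is a solution of the minimal surface equation that is continuous on $\bar D$. For a solution $u$ we write $\Sigma$ for its graph, $\Gamma$ for its graph over $\partial D$, and $E=\{(x,z):x\in D,\ z<u(x)\}$. We identify functions on $D$ with functions on $\Sigma$, and write $X=(x,u(x))$, $Y=(y,u(y))$. Set
\[
T(p)=\frac{p}{\sqrt{1+|p|^2}},\qquad \nu=\frac1{\sqrt{1+|\nabla u|^2}},
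\]
so that $(-T(\nabla u),\nu)$ is the outer normal of $E$.

When $\Omega$ is not a half space we assume $0\in\Omega$, and denote by $\cC$ the interior of the recession cone of $\Omega$. Then $\Omega$ contains an open cone if and only if $\cC\ne\emptyset$, and in that case $r^{-1}\Omega$ decreases to $\bar\cC$ as $r\to\infty$.

\subsection{The graph far from its boundary}
The first lemma says that a part of $\Sigma$ that is close to $\partial D\times\R$ but far from $\Gamma$ is almost parallel to $\partial D\times\R$. Ideas of this kind appear in \cite{EW,DMYZ}.

\begin{lemma}\label{tilt}
Let $u$ be a solution in a convex domain $D$, let $g:\R^n\to\R$ be $L$-Lipschitz, and let $\ell$ be an affine function with $|\nabla\ell|=1$ and $\ell>0$ in $D$. Suppose that $x\in D$, $H>0$,
\[
u(x)\ge g(x)+H,\qquad u\le g\mbox{ on }\partial D\cap B_H(x).
\]
Then the following hold, with positive constants $c,C$ depending only on $n$ and $L$.
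\begin{itemize}
\item[(i)] In $\B_{H/(1+L)}(X)$ the set $E$ minimizes perimeter and has boundary $\Sigma$.
\item[(ii)] $|T(\nabla u(x))-\nabla\ell|+\nu(x)\le C\ell(x)/H$.
\item[(iii)] If $\ell(x)\le cH$, then every $y\in B_{cH}(x)$ with $\ell(y)>C\ell(x)$ lies in $D$ and satisfies $u(y)>u(x)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $r=H/(1+L)$. The ball $\B_r(X)$ lies above the graph of $g$, so it does not meet $\bar E\cap(\partial D\times\R)$. Intersecting a competitor with the convex set $D\times\R$ does not increase its perimeter, and in $D\times\R$ the field $(-T(\nabla u),\nu)$ is a calibration. This proves (i).

For (ii) and (iii) we may assume that $\ell(x)/H$ is small. The function $\ell$ is positive and harmonic on $\Sigma$. By Theorem \ref{gmt}(b), $0<\ell\le C\ell(x)$ on $\Sigma\cap\B_{\beta r}(X)$. By Theorem \ref{gmt}(c), in a cylinder of size comparable to $H$ around $X$, the surface $\Sigma$ is a single graph over $\{\ell=0\}$, of height at most $C\ell(x)$ and slope at most $C\ell(x)/H$. This cylinder contains points with $\ell<0$, which are not in $E$. Hence $E$ is the side of the graph on which $\ell$ is larger. The outer normal at $X$ is therefore within $C\ell(x)/H$ of $(-\nabla\ell,0)$, and $(y,u(x))\in E$ for $y$ as in (iii).
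\end{proof}

We also apply this lemma and the next one to $-u$.

\begin{lemma}\label{height}
Suppose that $\Omega$ is not a half space. Let $u$ be a solution in a convex domain $D\subset\Omega$ with $u\le g$ on $\partial D$, where $g$ is $L$-Lipschitz. Then $u\le g+C(1+|x|)$, with $C=C(\Omega,L)$. If $\cC=\emptyset$, then for every $\eps>0$,
\[
\dist(x,\partial D)+(u(x)-g(x))^+\le\eps|x|+C(\Omega,L,\eps).
\]
\end{lemma}
\begin{proof}
There are affine functions $\ell_1,\ell_2$, positive in $\Omega$, with different unit gradients. Lemma \ref{tilt}(ii) gives
\[
|\nabla\ell_1-\nabla\ell_2|\,(u-g)^+\le C(\ell_1+\ell_2),
\]
which proves the first claim. If $\cC=\emptyset$, the recession cone lies in a hyperplane $e^\perp$, $|e|=1$. Its dual cone contains $\pm e$ and is the closure of $\{p:\inf_{x\in\Omega}p\cdot x>-\infty\}$. So we can take $\nabla\ell_1$ and $\nabla\ell_2$ arbitrarily close to $e$ and $-e$. Then $\nabla(\ell_1+\ell_2)$ is arbitrarily small. Since $\dist(\cdot,\partial D)\le\ell_1$, the second claim follows.
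\end{proof}

\subsection{Proof of existence}
All boundary values in our theorems grow at most linearly; for $\Lambda$ see Lemma \ref{volume}. The following exhaustion gives existence, and its particular form will be used in Section \ref{S6}.

\begin{proposition}\label{exist}
Suppose that $\Omega$ is not a half space and that $\varphi$ is continuous with $|\varphi|\le A(1+|x|)$. For $R\ge1$ let $u_R$ be the solution in $\Omega\cap B_R$ with boundary value $\max\{\varphi,24A(|x|-R/3)\}$. Then
\[
|u_R|\le C_0(1+|x|),\qquad u_R\ge4AR\mbox{ where }|x|\ge R/2,
\]
with $C_0=C_0(\Omega,A)$. Every sequence $R\to\infty$ has a subsequence along which $u_R$ converges to a solution in $\Omega$ with boundary value $\varphi$.
\end{proposition}
\begin{proof}
The first bound follows from Lemma \ref{height}. The second holds because the convex function $24A(|x|-R/3)$ is a subsolution. The boundary value equals $\varphi$ in $B_{R/4}$, so Lemma \ref{compact} applies.
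\end{proof}

\section{Linear theory: boundary decay without a gradient bound}\label{S3}
In this section $D$ is a smooth bounded convex domain, $u\in C^\infty(\bar D)$ is a solution, and $g$ is $L$-Lipschitz on $\R^n$. Put
\[
d(x)=\dist(x,\partial D),\qquad \rho(x)=d(x)+|u(x)-g(x)|.
\]
The linearization of the equation at $u$ is $\cL w=\Div(DT(\nabla u)\nabla w)$. If $A_\Sigma$ is the second fundamental form of $\Sigma$, then
\begin{equation}\label{jacobi}
\cL w=\nu^{-1}\Div_\Sigma(\nu^2\nabla_\Sigma w)=(\Delta_\Sigma+|A_\Sigma|^2)(\nu w).
\end{equation}

\begin{proposition}\label{holder}
There are $\alpha>0$ and $C$, depending only on $n$ and $L$, with the following property. Let $x\in D$ and suppose that $u=g$ on $\partial D\cap B_r(x)$. Let $w\in C^2(D)\cap C^0(\bar D)$ satisfy $\cL w=0$ or $\Delta_\Sigma w=0$, with $w\le0$ on $\Gamma\cap\B_r(X)$. Then
\[
w(x)\le C\left(\frac{\rho(x)}r\right)^\alpha\sup_{\Sigma\cap\B_r(X)}w^+.
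\]
\end{proposition}

The weight $\nu^2$ in \eqref{jacobi} has no positive lower bound. The point of the proof is that on $\Gamma$ the function $\nu$ controls the Poisson kernel of $\Sigma$, in the spirit of Rellich's identity for Lipschitz domains.

\begin{proof}
We will find $K$ and $\delta>0$, depending only on $n$ and $L$, such that
\begin{equation}\label{onestep}
w(x)\le(1-\delta)\sup_{\Sigma\cap\B_{K\rho(x)}(X)}w^+\quad\mbox{if }K\rho(x)\le r.
\end{equation}
For $Y\in\B_{K\rho(x)}(X)$ we have $\rho(y)\le(1+(2+L)K)\rho(x)$. So \eqref{onestep} can be iterated a number of times comparable to $\log(r/\rho(x))$, and the proposition follows.

By scaling and symmetry assume that $\rho(x)=1$ and $u(x)\ge g(x)$. Choose coordinates such that $D\subset\{y_n>0\}$ and $x_n=d(x)$. Write $\Sigma'=\Sigma\cap\B_K(X)$ and $\Gamma'=\Gamma\cap\B_K(X)$. Constants depend only on $n$ and $L$.

\smallskip
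\emph{Step 1. Estimates near $X$.} Let $r_1=1/(2+2L)$. Either $d(x)\ge1/2$, or Lemma \ref{tilt} applies with $H=1/2$. In both cases $E$ minimizes perimeter in $\B_{r_1}(X)$, this ball does not meet $\Gamma$, and
\begin{equation}\label{nu}
\nu(x)\le Cd(x).
\end{equation}
The function $d$ is the infimum of the affine functions with unit gradient that are positive in $D$. Hence $d$ is superharmonic on $\Sigma$. Applying Theorem \ref{gmt}(b) to each of these affine functions gives, with $r_2=\beta r_1$,
\begin{equation}\label{dlow}
d\ge c\,d(x)\mbox{ on }\Sigma\cap\B_{r_2}(X).
\end{equation}

\emph{Step 2. Many segments join a neighborhood of $X$ to $\Gamma$.} Fix linearly independent unit vectors $v_1,\dots,v_n$ with $v_i\cdot e_n\ge1/2$. Let $Q\subset B_{r_2/2}(x)$ be a parallelepiped of size comparable to $r_2$, centered at $x$, with edges parallel to the $v_i$. Put
\[
U=\{y\in D\cap Q:|u(y)-u(x)|<r_2/4\}.
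\]
We claim that for some $v=v_i$ the projection of $U$ to $v^\perp$ has measure at least $c$.

Define $\tilde u=\max\{u,u(x)-r_2/2\}$ in $Q\cap D$ and $\tilde u=u(x)-r_2/2$ in $Q\setminus D$. This function is continuous, because if $Q$ meets $\partial D$ then $\B_{r_1}(X)$ lies above the graph of $g$. By Theorem \ref{gmt}(a), each of the sets $\{\tilde u>u(x)-r_2/4\}$ and $\{\tilde u<u(x)+r_2/4\}$ has measure at least $c$. Join a point of the first set to a point of the second by $n$ consecutive segments parallel to $v_1,\dots,v_n$. This path lies in $Q$ and meets $U$. By Fubini's theorem, the pairs of endpoints for which the $i$-th segment meets $U$ have measure at most $C$ times that of the projection of $U$ to $v_i^\perp$. The claim follows.

For $y\in U$ follow the segment $y(t)=y-tv$ until it reaches $\partial D$. Along it $y_n(t)\le2$, $|y(t)-x|\le5$ and $|g(y(t))-u(x)|\le1+5L$. By Lemma \ref{tilt}(ii) there is $H_0$ such that, at points of the segment, $\partial_vu>0$ where $u-g\ge H_0$, and $\partial_vu<0$ where $u-g\le-H_0$. Here we need $K\ge H_0+5$. Consequently
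\[
|u(y(t))-u(x)|\le H_1:=H_0+1+5L.
\]
We fix $K=2(H_1+6)$. Then the graph over each of these segments lies in $\B_{K/2}(X)$.

\smallskip
\emph{Step 3. Harmonic measure.} Let $\omega$ be the harmonic measure of $\Gamma'$ in $\Sigma'$, regarded as a harmonic function on $\Sigma'$. We show that $\omega(X)\ge c$, using Moser's logarithmic estimate. For $\tau>0$ let $f=\log\frac{1+\tau}{\omega+\tau}$, which vanishes on $\Gamma'$. Let $\zeta$ be a cutoff function supported in $\B_K(X)$ and equal to $1$ in $\B_{K/2}(X)$. Testing $\Delta_\Sigma\omega=0$ with $\zeta^2(\frac1{\omega+\tau}-\frac1{1+\tau})$ gives
\[
\int_\Sigma\zeta^2|\nabla_\Sigma f|^2\le4\int_\Sigma|\nabla_\Sigma\zeta|^2.
\]
By the area bound \eqref{area}, $\int_{\Sigma\cap\B_{K/2}(X)}|\nabla_\Sigma f|\le C$. As a function on $D$, $f$ satisfies $|\partial_vf|\le\nu^{-1}|\nabla_\Sigma f|$, and $\nu^{-1}dy$ is the area element of $\Sigma$. On $U$ we have $\omega\le C\omega(X)$ by Theorem \ref{gmt}(b). Integrating $\partial_vf$ along the segments of Step 2, one on each line, we obtain
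\[
\log\frac{1+\tau}{C\omega(X)+\tau}\le C.
\]
Letting $\tau\to0$ gives $\omega(X)\ge c$. This proves \eqref{onestep} when $\Delta_\Sigma w=0$.

\smallskip
\emph{Step 4. The linearized equation.} Let $G$ be the Green function of $\Sigma'$ with pole $X$. Let $P=|\nabla_\Sigma G|$ be the Poisson kernel on $\Gamma'$, so that $\int_{\Gamma'}P=\omega(X)$. The function $|Y-X|^{2-n}$, or $\log(K/|Y-X|)$ if $n=2$, is superharmonic on $\Sigma'$. Comparison with it gives $G\le C$ on $\partial\B_{r_2/2}(X)$. By \eqref{dlow} and the maximum principle, $G\le Cd/d(x)$ outside $\B_{r_2/2}(X)$. Hence $P\le C|\nabla_\Sigma d|/d(x)$ on $\Gamma'$. On $\Gamma'$ the tangential gradient of $u$ along $\partial D$ has length at most $L$, so
\[
|\nabla_\Sigma d|^2=1-\nu^2(\nabla u\cdot\nabla d)^2\le(1+L^2)\nu^2.
\]
We conclude that
\begin{equation}\label{key}
\nu\ge c\,d(x)P\mbox{ on }\Gamma'.
\end{equation}

Now suppose that $\cL w=0$, $w\le1$ in $\Sigma'$ and $w\le0$ on $\Gamma'$. By \eqref{jacobi}, $(1-w)\nu$ is nonnegative and superharmonic on $\Sigma'$. Also $\cH^{n-1}(\Gamma')\le C$, since $D$ is convex and $g$ is Lipschitz. By \eqref{key}, the Cauchy--Schwarz inequality and Step 3,
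\[
(1-w(x))\nu(x)\ge\int_{\Gamma'}\nu P\ge c\,d(x)\int_{\Gamma'}P^2\ge c\,d(x)\frac{\omega(X)^2}{\cH^{n-1}(\Gamma')}\ge c\,d(x).
\]
Together with \eqref{nu}, this gives $1-w(x)\ge\delta$ and proves \eqref{onestep}.
\end{proof}

\section{Uniqueness}\label{S4}
In this section $\Omega$ is not a half space. We first show that the influence of distant boundary values decays at a superlinear rate.

\begin{lemma}\label{decay}
Fix $L$. If $\cC\ne\emptyset$, fix also $l$ and a nondecreasing function $\psi_0(r)=o(r)$. There are $\gamma>1$, $N$ and $C$ with the following property. Let $R\ge N^2$ and let $D$ be a smooth convex domain with
\[
(1-1/R)(\Omega\cap B_R)\subset D\subset\Omega\cap B_R.
\]
Let $u\in C^\infty(\bar D)$ be a solution with $u=g$ on $\partial D$, where $g$ is $L$-Lipschitz. If $\cC\ne\emptyset$, assume that $|g-l|\le\psi_0(|x|)$ in $B_{R/2}$. Suppose that $\cL w=0$ and $w\le\psi(|x|)$ on $\partial D\cap B_{R/2}$, where $\psi\ge0$ is concave and nondecreasing. Then
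\[
\sup_{D\cap B_r}w\le C\psi(r)+C(r/R)^\gamma\sup_Dw^+\quad\mbox{for }r\ge N.
\]
\end{lemma}
\begin{proof}
Let $M(r)=\sup_{D\cap B_r}w^+$. It suffices to find $\theta\in(0,1)$, $\gamma>1$ and $N\geq2$ such that
\begin{equation}\label{iterate}
M(\theta r)\le\psi(r)+\theta^\gamma M(r)\quad\mbox{for }N\le r\le R/N.
\end{equation}
Indeed, $\psi(\theta^{-j}r)\le\theta^{-j}\psi(r)$ and $\sum_j\theta^{j(\gamma-1)}<\infty$, so the lemma follows by iteration. Subtracting $\psi(r)$ from $w$ and normalizing, we are reduced to proving that $M(\theta r)\le\theta^\gamma$ when $w\le0$ on $\partial D\cap B_r$ and $M(r)\le1$.

\smallskip
\emph{Case 1. $\cC=\emptyset$.} By Lemma \ref{height}, $\rho/r$ is uniformly small in $D\cap B_{r/2}$ when $N$ is large. Proposition \ref{holder} gives $M(r/2)\le1/4$. We take $\theta=1/2$ and $\gamma=2$.

\smallskip
\emph{Case 2. $\cC\ne\emptyset$.} Let $\cL_0=\Div(DT(\nabla l)\nabla\,\cdot\,)$. After a linear change of variables, $\cL_0$ is the Laplacian and $\cC$ lies in a wedge $\{(y,z)\in\mathbf C\times\R^{n-2}:|\arg y|<\vartheta\}$ with $\vartheta<\pi/2$. Choose $\gamma'\in(1,2)$ with $\gamma'\vartheta<\pi/2$. For large $A$, a multiple $b$ of $A\operatorname{Re}y^{\gamma'}+|z|^2-n|y|^2$ satisfies, in the original variables,
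\[
\cL_0b<0,\qquad 4|x|^2\le b\le C_1|x|^{\gamma'}\quad\mbox{in }\cC\cap B_1.
\]
Fix $\gamma\in(1,\gamma')$ and $\theta<1/2$ with $C_1\theta^{\gamma'}<\theta^\gamma/2$.

Suppose that no $N$ works. Then there are counterexamples $D_k,u_k,g_k,w_k$ with $r_k\to\infty$ and $R_k/r_k\to\infty$. Rescale them so that $r_k=1$. The domains converge to $\cC$, the functions $g_k$ converge locally uniformly to $l-l(0)$, and the $u_k$ are locally bounded by Lemma \ref{height}. Since $\cC$ is not a half space, Lemma \ref{compact} and Theorem \ref{EWthm} show that $u_k\to l-l(0)$, smoothly in $\cC$ and locally uniformly up to the boundary.

For $\tau>0$ let $O=\{x\in\cC\cap B_{1/2}:\dist(x,\partial\cC)>\tau\}$. For large $k$ we have $\rho_k\le2\tau$ in $(D_k\cap B_{1/2})\setminus O$. There $w_k\le C\tau^\alpha$ by Proposition \ref{holder}. In $O$ we have $\cL_kb<0$ for large $k$, so the maximum principle gives $w_k\le b+C\tau^\alpha$. Choosing $\tau$ small, we get $w_k\le\theta^\gamma$ in $D_k\cap B_\theta$, a contradiction.
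\end{proof}

\begin{proposition}\label{stable}
Let $g$ be Lipschitz, with $g-l=o(|x|)$ if $\cC\ne\emptyset$. Let $\psi\ge0$ be Lipschitz, concave and nondecreasing on $[0,\infty)$, with $\psi(r)=o(r)$. Suppose that $u_1,u_2$ are solutions in $\Omega$ with $u_1\le g+\psi(|x|)$ and $u_2\ge g$ on $\partial\Omega$. Then there is $C$ such that $u_1-u_2\le C\psi(r)$ in $\Omega\cap B_r$ for all large $r$.
\end{proposition}
\begin{proof}
By Lemma \ref{height} there is $A$ such that $u_1-g\le AR$ and $g-u_2\le AR$ in $\Omega\cap B_R$ for all $R\ge1$. For $t\in[0,1]$ let $g_t$ be the mollification of
\[
g+t\psi(|x|)+(2t-1)\,2A(|x|-R/2)^+.
\]
We take the mollification scale so small that $g_t$ and $\partial_tg_t$ change by at most $1/R$. Choose $D$ as in Lemma \ref{decay}, so close to $\Omega\cap B_R$ that $u_1\le g_1+2/R$ and $u_2\ge g_0-2/R$ on $\partial D$.

Let $v_t$ be the solution in $D$ with boundary value $g_t$. These solutions satisfy the hypotheses of Lemma \ref{decay} with $L$ and $\psi_0$ independent of $t$ and $R$. The function $w=\partial_tv_t$ solves the linearized equation at $v_t$. It is at most $\psi(|x|)+1/R$ on $\partial D\cap B_{R/2}$, and at most $CR$ in $D$. Hence, for $r\ge N$,
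\[
u_1-u_2\le\frac4R+\int_0^1\partial_tv_t\,dt\le C\psi(r)+\frac CR+Cr^\gamma R^{1-\gamma}\quad\mbox{in }D\cap B_r.
\]
Let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison} and of the first parts of Theorems \ref{main} and \ref{linear}]
Given $\eps>0$, mollification gives a Lipschitz function $g$ with $|l+\phi-g|\le\eps$. Proposition \ref{stable} with $\psi=0$ shows that $u_1-\eps\le u_2+\eps$. This proves Theorem \ref{comparison}, and hence uniqueness. Existence is Proposition \ref{exist}.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{continuous}]
Existence is again Proposition \ref{exist}. If $\Lambda$ is bounded, then $\phi$ tends to zero at infinity and Theorem \ref{main} applies. So assume that $\Lambda\to\infty$.

By Lemma \ref{volume}, for every $\delta>0$ and $r\ge1$,
\[
\sup_{B_t}|\phi|\le C_\delta+C\delta\Lambda(r)(1+t/r)\quad\mbox{for all }t\ge0,
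\]
and $\Lambda(r)\le Cr$. Let $\psi$ be the infimum of the affine majorants of $t\mapsto\sup_{B_t}|\phi|$ with slope in $[0,1]$. Then $\psi(r)\le C_\delta+2C\delta\Lambda(r)$ for small $\delta$, so $\psi=o(\Lambda)$. Comparing with the solution $l$ by Proposition \ref{stable}, we find that every solution satisfies $u-l=o(\Lambda(|x|))$.

The rest is the argument of Collin and Krust \cite{CK}. Let $u_1,u_2$ be solutions and suppose that $w=u_1-u_2-\eps_0$ is positive somewhere, with $\eps_0>0$. Put $Z=T(\nabla u_1)-T(\nabla u_2)$. Then $\Div Z=0$ and $Z\cdot\nabla w\ge|Z|^2$, since $0<DT\le I$. Define
\[
I(r)=\int_{\{w>0\}\cap B_r}Z\cdot\nabla w,\qquad F(r)=\int_{\{w>0\}\cap\partial B_r}|Z|.
\]
Apply the divergence theorem to $\min\{w^+,1\}Z$ and to $w^+Z$. For any $\eps>0$ and all large $r$, this gives $F\ge c>0$ and $I\le\eps\Lambda F$, with $c$ independent of $\eps$. By the Cauchy--Schwarz inequality and Lemma \ref{volume}, $F^2\le V'I'\le nI'/\Lambda'$ almost everywhere. Hence $I\ge c'\Lambda$ for large $r$, with $c'>0$ independent of $\eps$. We also get $I'/I^2\ge\Lambda'/(n\eps^2\Lambda^2)$. Integrating from $r$ to $\infty$ gives $I\le n\eps^2\Lambda$. For small $\eps$ this is a contradiction.
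\end{proof}

\section{The foliation structure}\label{S5}
Now $\Omega=\R^n_+$. Until the last subsection, the boundary value is a smooth $L$-Lipschitz function $g=g(x')$, where $x=(x',x_n)$. We assume that $g(0)=0$ and $g-l=o(|x'|)$, where $l=l(x')$ is linear with $l(0)=0$.

Fix a smooth bounded convex domain $D_1$ with $B_1\cap\R^n_+\subset D_1\subset\R^n_+$, and put $D_R=RD_1$. Let $\cS_R$ be the set of solutions $u\in C^\infty(\bar D_R)$ with $u=g$ on $\partial D_R\cap\{x_n=0\}$. A solution in $\R^n_+$ with boundary value $g$ belongs to every $\cS_R$.

\subsection{Local bounds and blow-downs}
For $u\in\cS_R$ let $m(r)=\sup_{\Sigma\cap\B_r}x_n$. By Lemma \ref{tilt}(iii) there is $c_1=c_1(n,L)>0$ with the following property. If $|y|\le c_1H$, $H\le R/2$ and $\pm u(y)\ge2H$, then
\begin{equation}\label{carleson}
\pm u>2H\mbox{ in }B_{c_1H}\cap\{x_n>Cy_n\},\quad\mbox{and so}\quad m(c_1H)\le Cy_n.
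\end{equation}
Proposition \ref{holder}, applied to the harmonic function $x_n$, gives
\begin{equation}\label{xn}
x_n\le C(\rho(x)/r)^\alpha m(2r)\quad\mbox{for }X\in\Sigma\cap\B_r,\ 2r\le R.
\end{equation}
Note that $\rho(x)\le(2+L)|X|$.

\begin{lemma}\label{local}
Given $p\in\R^n_+$, $A$ and $r$, there is $H=H(n,L,p,A,r)$ such that every $u\in\cS_R$ with $R\ge2H$ and $|u(p)|\le A$ satisfies $|u|<2H$ in $B_r\cap\R^n_+$.
\end{lemma}
\begin{proof}
Otherwise \eqref{carleson} and \eqref{xn} give $p_n\le Cr((|p|+A)/H)^\alpha$, which is false for large $H$.
\end{proof}

Unlike in \cite{JWZ}, we must allow blow-downs to be vertical. Let $\Gamma_0=\{x_n=0,\ z=l(x')\}$.

\begin{lemma}\label{blowdown}
Let $u_k\in\cS_{R_k}$, $r_k\to\infty$ and $R_k/r_k\to\infty$. Along a subsequence, the following hold.
\begin{itemize}
\item[(i)] The surfaces $r_k^{-1}\Sigma_k$ converge to a half hyperplane $\Pi$ bounded by $\Gamma_0$. The convergence is local in the Hausdorff distance, and smooth with multiplicity one away from $\Gamma_0$.
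\item[(ii)] Suitable constant multiples of $\nu_k$ converge to $1$, locally smoothly on $\Pi\setminus\Gamma_0$.
\item[(iii)] $m_k(2r_k)/m_k(r_k)\to2$.
\end{itemize}
\end{lemma}
\begin{proof}
Rescale so that $r_k=1$. The boundary values are still $L$-Lipschitz and converge locally uniformly to $l$. If $u_k(e_n)$ is bounded, then Lemma \ref{local}, Lemma \ref{compact} and Theorem \ref{EWthm} show that a subsequence converges to $l+cx_n$, and all claims follow.

Otherwise we may assume that $u_k(e_n)\to+\infty$. Apply \eqref{carleson} with $y=e_n$ and suitable $H_k\to\infty$, and then \eqref{xn}. We get $m_k(r)\to0$ for every fixed $r$, and $u_k\to+\infty$ locally uniformly in $\R^n_+$. In particular $\Sigma_k$ accumulates only in $\{x_n=0\}$. It cannot accumulate at a point with $z<l(x')$: Lemma \ref{tilt}(iii) for $-u_k$ would then bound $u_k$ from above at a fixed point of $\R^n_+$.

Let $\Pi=\{x_n=0,\ z\ge l(x')\}$, and let $(x',z)$ range over a compact subset of $\{z>l(x')\}$. For large $k$ the function $t\mapsto u_k(x',t)$ crosses the level $z$ in $(0,1)$. Every crossing has $t=o(1)$, so by Lemma \ref{tilt}(ii) the derivative is positive there. Thus there is exactly one crossing, $t=h_k(x',z)$. The positive functions $h_k$ solve the minimal surface equation and tend to zero together with their gradients. This proves (i).

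Let $\eps_k=h_k(0,1)$. By the Harnack inequality, a subsequence of $h_k/\eps_k$ converges to a positive harmonic function $h$ in $\{z>l(x')\}$. Since $\Sigma_k$ is a graph over $\R^n$, for fixed $r$ and large $k$ we have
\[
m_k(r)\le\sup_{|x'|\le r}h_k(x',(L+2)r)\le C_r\eps_k.
\]
By \eqref{xn}, the functions $x_n/\eps_k$ are therefore uniformly small on $\Sigma_k$ near compact subsets of $\Gamma_0$. So $h$ vanishes continuously on $\Gamma_0$, and hence $h=z-l(x')$. This gives (iii). Finally $\nu_k=\partial_zh_k/\sqrt{1+|\nabla h_k|^2}$, so $\nu_k/\eps_k\to1$.
\end{proof}

Let $u$ be a solution in $\R^n_+$ with boundary value $g$. By (iii), $m(2r)/m(r)\to2$, so $m(r)\ge r^{7/8}$ for large $r$. Applying \eqref{carleson} with $H=|y|^{5/4}$, we deduce that
\begin{equation}\label{growth}
|u(y)|\le C(1+|y|)^{5/4}.
\end{equation}

\subsection{Solutions do not cross}
The next lemma says that a solution of the linearized equation that changes sign must grow fast. It is modeled on classical estimates for harmonic functions with two nodal domains. The treatment of a negative part confined near the boundary is related to \cite{DS}.

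\begin{lemma}\label{product}
There are $\theta\in(0,1)$ and $N$, depending on $g$, with the following property. Let $u\in\cS_R$ and $\cL w=0$, with $w=0$ on $\partial D_R\cap\{x_n=0\}$. Put $M^\pm(r)=\sup_{\Sigma\cap\B_r}w^\pm$. Then
\[
M^+(\theta r)M^-(\theta r)\le\theta^3M^+(r)M^-(r)\quad\mbox{for }N\le r\le R/N.
\]
\end{lemma}
\begin{proof}
We start with a fact about harmonic functions. Let $w$ be bounded and harmonic in a unit half ball, with $w\ge-\lambda$ and $w=0$ on the flat part. If $w$ has an interior zero in $\B_{2\theta}$, where $\theta\le1/8$, then
\begin{equation}\label{harm}
|w|\le C_2\lambda\theta^2\mbox{ in }\B_{2\theta},\qquad C_2=C_2(n).
\end{equation}
To see this, let $s$ be the distance to the flat part. Let $w_0$ be harmonic with boundary values $\lambda$ on the spherical part and $0$ on the flat part. Then $w+w_0\ge0$, and $w_0/s\le C\lambda$ in $\B_{1/2}$. The values of $(w+w_0)/s$ in $\B_{1/2}$ are mutually comparable, and one of them is at most $C\lambda$. So $|w|\le C\lambda$ in $\B_{1/2}$. By reflection $|\nabla(w/s)|\le C\lambda$ in $\B_{1/4}$, and \eqref{harm} follows. Fix $\theta\le1/8$ with $C_2^2\theta<1$.

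Suppose that no $N$ works. Take a sequence of counterexamples and rescale so that $r_k=1$. We may assume that $M_k^+(1)=1\ge M_k^-(1)=\lambda_k>0$ and $\lambda_k\to\lambda$. By Lemma \ref{blowdown} and \eqref{jacobi}, a subsequence of $w_k$ converges to a harmonic function $w\ge-\lambda$ on $\Pi\cap\B_1$. By Proposition \ref{holder}, $w$ vanishes on $\Gamma_0$ and the convergence is uniform in $\B_{1/2}$. We show that
\[
q_k=M_k^+(\theta)M_k^-(\theta)/\lambda_k<\theta^3
\]
for large $k$, which is a contradiction.

\emph{Case 1. $\lambda>0$.} If $w$ does not change sign in $\B_{2\theta}$, then $q_k\to0$. Otherwise \eqref{harm} gives $\limsup q_k\le C_2^2\theta^4<\theta^3$.

\emph{Case 2. $\lambda=0$.} If $w\equiv0$, then $q_k\le M_k^+(\theta)\to0$. Otherwise $w>0$ away from $\Gamma_0$, so $\rho_k\to0$ uniformly on $\{w_k<0\}\cap\B_{1/2}$. Proposition \ref{holder} for $-w_k$ gives $M_k^-(\theta)=o(\lambda_k)$, and again $q_k\to0$.
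\end{proof}

\begin{proposition}\label{nocross}
Two solutions $u,v$ in $\R^n_+$ with boundary value $g$ that agree at a point $p\in\R^n_+$ are identical.
\end{proposition}
\begin{proof}
Let $R$ be large. By \eqref{growth} and smoothness up to the boundary, $|u-v|\le\chi:=CR^{5/4}\tanh(\kappa x_n)$ on $\partial D_R$, where $C$ is independent of $R$ and $\kappa=\kappa(R)$ is large. Let $u_{t,s}\in\cS_R$ have boundary value $v+t(u-v)+s\chi$. For $t\in[0,1]$ the maximum principle gives
\[
u_{t,-1}\le v\le u_{t,1},\qquad|\partial_tu_{t,s}|\le\partial_su_{t,s},\qquad\partial_su_{t,s}>0\quad\mbox{in }D_R.
\]
Hence the condition $u_{t,s(t)}(p)=v(p)$ defines a smooth function $s(t)$ with $s(0)=s(1)=0$ and $|s'|\le1$.

The function $w=\frac d{dt}u_{t,s(t)}$ solves the linearized equation at $u_{t,s(t)}$. It vanishes at $p$ and on $\{x_n=0\}$, and $|w|\le CR^{5/4}$. For fixed $r\ge N$, iteration of Lemma \ref{product} gives $M^+(r)M^-(r)\le C_rR^{-3}R^{5/2}$. So one of $M^\pm(r)$ is at most $C_rR^{-1/4}$.

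By Lemma \ref{local}, the functions $u_{t,s(t)}$ are locally bounded, uniformly in $t$ and $R$. Thus over any compact subset of $\R^n_+$ their graphs lie in a fixed ball $\B_r$, and the linearized equations are uniformly elliptic. Since $w(p)=0$, the Harnack inequality gives $w=O(R^{-1/4})$ on compact subsets of $\R^n_+$, uniformly in $t$. Integrate in $t$ and let $R\to\infty$.
\end{proof}

\subsection{Proof of the second part of Theorem \ref{main}}
Let $\varphi(x)=(l+\phi)(x',0)$. For every $\eps>0$ there is a smooth Lipschitz function $g=g(x')$ with $|g-\varphi|\le\eps$. Up to an additive constant, the previous results apply to $g$.

We first show that some solution passes through any point $(p,z)\in\R^n_+\times\R$. The solution in $D_R$ with boundary value $\varphi+sx_n$ differs from $sx_n$ by at most $\sup_{D_R}|\varphi|$. So we can choose $s$ such that it takes the value $z$ at $p$. It is within $\eps$ of the element of $\cS_R$ with boundary value $g+sx_n$. Lemma \ref{local} bounds it locally, independently of $R$, and Lemma \ref{compact} gives the desired solution as $R\to\infty$.

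Next let $u,v$ be solutions and suppose that $u-v$ changes sign. Choose $\eps$ such that $u-v$ takes values above $2\eps$ and below $-2\eps$. Solve the equation in $D_R$ with boundary value $u+g-\varphi$ and let $R\to\infty$. This gives a solution $\tilde u$ in $\R^n_+$ with boundary value $g$ and $|\tilde u-u|\le\eps$. Define $\tilde v$ in the same way. Then $\tilde u-\tilde v$ changes sign, contrary to Proposition \ref{nocross}. So any two solutions are ordered. By the strong maximum principle, their graphs over $\R^n_+$ are equal or disjoint.

Thus $u_a$ is well defined and increasing in $a$, and $(x,a)\mapsto(x,u_a(x))$ is a bijection. If $a_k\to a$, then $u_{a-1}\le u_{a_k}\le u_{a+1}$ for large $k$. By Lemma \ref{compact} and uniqueness, $u_{a_k}\to u_a$ locally uniformly. So the bijection is continuous, and by invariance of domain it is a homeomorphism. \qed

\section{Non-uniqueness}\label{S6}
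In this section $\Omega$ is not a half space. For a boundary value $\phi$ of at most linear growth, let $u^+$ be a solution given by Proposition \ref{exist} with $\varphi=\phi$. Let $-u^-$ be one given by that proposition with $\varphi=-\phi$. Both $u^+$ and $u^-$ have boundary value $\phi$. We will choose $\phi$ so that they differ.

\subsection{Oscillating Dirichlet conditions}
In the variational form of the Dirichlet problem, the boundary value enters through the term $\int_{\partial D}|u-\phi|$; see \cite{Gi}. If $\phi$ oscillates rapidly between $a$ and $-a$, this term hardly depends on $u$ in the range $|u|<a$. The next lemma is a one-sided version of this observation.

Let $D_j$ be bounded convex domains converging to a bounded convex domain $D$ in the Hausdorff distance. Then the surface measures of $\partial D_j$ converge weakly to that of $\partial D$. We say that sets $Z_j\subset\partial D_j$ \emph{fill half of the boundary} if
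\[
\liminf_{j\to\infty}\int_{Z_j}\eta\,d\cH^{n-1}\ge\frac12\int_{\partial D}\eta\,d\cH^{n-1}\quad\mbox{for all continuous }\eta\ge0.
\]

\begin{lemma}\label{neumann}
Let $u_j$ be uniformly bounded solutions in $D_j$, converging to $u$ in $C^\infty_{loc}(D)$. Let $\zeta\ge0$ and $b$ be Lipschitz functions, let $h\in(0,\infty]$, and put
\[
f_j=\zeta\min\{(b-u_j)^+,h\},\qquad f=\zeta\min\{(b-u)^+,h\}.
\]
If the sets $Z_j=\partial D_j\cap\{f_j=0\}$ fill half of the boundary, then $f\in W^{1,1}(D)$ and $\int_DT(\nabla u)\cdot\nabla f\ge0$.
\end{lemma}
\begin{proof}
By \eqref{area}, $f_j$ and $f$ are in $W^{1,1}$. Since $T(p)\cdot p\ge|p|-1$ and $|T|\le1$, there is $A$, independent of $j$, such that $f_j\le A$ and
\[
-T(\nabla u_j)\cdot\nabla f_j\ge|\nabla f_j|-A,\qquad-\int_{D_j}T(\nabla u_j)\cdot\nabla f_j\le\int_{\partial D_j}f_j.
\]
The second inequality is the divergence theorem.

Let $Q\subset D$ be the image of $\bar D$ under a dilation of ratio $1-\tau$ about a point of $D$. Then $Q\subset D_j$ for large $j$. Let $\pi$ be the nearest point projection onto $Q$. It is $1$-Lipschitz, and its fiber in $D_j$ over almost every point of $\partial Q$ is a segment ending on $\partial D_j$. The Jacobian $J$ of $\pi:\partial D_j\to\partial Q$ satisfies $J\le1$ and $\int_{\partial D_j}J=\cH^{n-1}(\partial Q)$. By the coarea and area formulas,
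\[
\int_{D_j\setminus Q}|\nabla f_j|\ge\int_{\partial D_j}J\,|f_j-f_j\circ\pi|\ge\int_{\partial D_j}|f_j-f_j\circ\pi|-C\tau-o(1).
\]
The quantity $f_j-|f_j-f_j\circ\pi|$ is at most $f_j\circ\pi$, and it equals $-f_j\circ\pi$ on $Z_j$. Combining these facts, we get
\[
-\int_QT(\nabla u_j)\cdot\nabla f_j\le\int_{\partial D_j}f_j\circ\pi-2\int_{Z_j}f_j\circ\pi+C\tau+o(1).
\]
Now $f_j\to f$ in $W^{1,1}(Q)$, and $f_j\circ\pi\to f\circ\pi$ uniformly. The hypothesis on $Z_j$ gives $-\int_QT(\nabla u)\cdot\nabla f\le C\tau$. Let $\tau\to0$.
\end{proof}

\subsection{Proof of the second part of Theorem \ref{continuous}}
Let $b$ and $\mu$ be the functions in Lemma \ref{barrier}. Choose a smooth function $a$ with $b\le a\le b+1$, and $A$ with $a\le A(1+|x|)$. Let $C_0=C_0(\Omega,A)$ be as in Proposition \ref{exist}. Fix numbers $\eps_k>0$, $k\ge0$, with $\sum\eps_k<\int\mu$. The functions $\zeta_k=(1-||x|-k|)^+$ form a partition of unity. Put
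\[
S_k=\partial\Omega\cap\{k-1\le|x|<k+1\}.
\]
For a solution $u$ in $\Omega\cap B_{k+2}$ define
\[
I_k(u)=\int_\Omega(b-u)^+\Big[\big(T(\nabla b)-T(\nabla u)\big)\cdot\nabla\zeta_k+\mu\zeta_k\Big].
\]

We claim that there is $\delta_k>0$ with the following property. Suppose that $|u|\le C_0(k+3)$, and that $u\ge b$ on a set $P\subset\partial\Omega$ satisfying
\begin{equation}\label{equi}
\int_{P\cap S_k}\eta\ge\frac12\int_{S_k}\eta-\delta_k\quad\mbox{for all $1$-Lipschitz }\eta:\R^n\to[0,1].
\end{equation}
Then $I_k(u)\le\eps_k$.

If not, there are counterexamples $u_j$ with $\delta_k=1/j$, converging in $\Omega\cap B_{k+2}$ to some $u$. Lemma \ref{neumann} applies to $f=\zeta_k(b-u)^+$. Together with \eqref{weak}, it gives
\[
0\ge\int_\Omega\Big[\big(T(\nabla b)-T(\nabla u)\big)\cdot\nabla f+\mu f\Big]\ge I_k(u).
\]
The last inequality uses the monotonicity of $T$. By dominated convergence $I_k(u_j)\to I_k(u)$. This contradicts $I_k(u_j)>\eps_k$ and proves the claim.

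Cut each set $\partial\Omega\cap\{k\le|x|<k+1\}$ into finitely many Borel cells of very small diameter. In each cell choose two disjoint compact sets, each carrying nearly half of its measure. Taking unions, we obtain disjoint closed sets $P^+$ and $P^-$ that both satisfy \eqref{equi} for every $k$. Choose a smooth function $\phi$ with $|\phi|\le a$ and $\phi=\pm a$ on $P^\pm$. Then $\phi=O(\Lambda(|x|))$.

The solutions $u_R$ of Proposition \ref{exist} satisfy $u_R\ge b$ on $P^+\cap B_R$ and in $\{|x|\ge R/2\}$. For large $R$, summing $I_k(u_R)\le\eps_k$ over $k\le R-2$ gives $\int\mu(b-u_R)^+\le\sum\eps_k$. Since $b\ge1$, in the limit we find
\[
\int\mu u^+\ge\int\mu-\sum\eps_k>0.
\]
The same argument for $-\phi$ gives $\int\mu u^-<0$. Hence $u^+\ne u^-$. \qed

\subsection{Proof of the second part of Theorem \ref{linear}}
Here $\cC\ne\emptyset$. Let $\eps>0$ be small, depending only on $\cC$. For integers $j\ge1$ set
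\[
\phi_j(x)=\eps^{-2}|x|\max\Big\{-1,\min\big\{1,\,j\sin(2\pi j\log_2|x|)\big\}\Big\}.
\]
This function is Lipschitz and satisfies $\phi_j(2x)=2\phi_j(x)$. Let $C_0=C_0(\Omega,\eps^{-2})$. Say that $u$ is \emph{high at $R$} if
\[
\big|\{x\in\Omega:R/2<|x|<R,\ u(x)<R/\eps\}\big|\le\eps R^n.
\]
We claim that there are $j$ and $R_0$ such that the following holds for all dyadic $R>R_0$ and both signs. If a solution $u$ in $\Omega\cap B_R$ satisfies $|u|\le2C_0R$, satisfies $u\ge\pm\phi_j$ on $\partial\Omega\cap B_R$, and is high at $R$, then it is high at $R/2$.

Suppose not. Then for each $j$ there are counterexamples $u_j$ with $R_j$ as large as we wish. Rescale them to
\[
D_j=(R_j^{-1}\Omega)\cap B_1,\quad\mbox{so that}\quad D_j\to D=\cC\cap B_1.
\]
A subsequence of the rescaled solutions converges to a solution $u$ of the equation in $D$. Consider the open sets $O_j=\{\pm j\sin(2\pi j\log_2|x|)>1\}$, with the sign of the $j$-th counterexample. Integration in polar coordinates shows that their indicator functions tend weakly to $1/2$ on $\partial\cC$. So, if $R_j$ grows fast enough, the sets $(O_j\cup\partial B_1)\cap\partial D_j$ fill half of the boundary.

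Let $\zeta$ be the piecewise linear radial cutoff function that equals $1$ for $2\eps\le|x|\le1/2$ and vanishes for $|x|\le\eps$ and for $|x|\ge1$. Put
\[
\xi=\min\{(\eps^{-1}-u)^+,(2\eps)^{-1}\},\qquad f=\zeta\xi.
\]
On $O_j\cap\partial D_j\cap\{\eps\le|x|<1\}$ we have $u_j\ge\eps^{-1}$, so Lemma \ref{neumann} applies to $f$. Since $|\nabla\xi|\le1-T(\nabla u)\cdot\nabla\xi$, it gives
\[
\int_D|\nabla f|\le|D|+2\int_D\xi|\nabla\zeta|\le C+C\eps^{-1}(\eps+\eps^{n-1})\le C.
\]
Here we used that $\xi$ vanishes on $D\setminus B_{1/2}$ outside a set of measure at most $\eps$. For the same reason the Sobolev--Poincar\'e inequality gives $\|f\|_{L^{n/(n-1)}(D)}\le C$. These constants depend only on $\cC$. Therefore
\[
\big|\{u\le(2\eps)^{-1}\}\cap D\cap B_{1/2}\big|\le C\eps^n+C\eps^{n/(n-1)}<2^{-n}\eps
\]
if $\eps$ is small. So for large $j$ the $j$-th counterexample is high at $R_j/2$. This contradiction proves the claim.

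Take $\phi=\phi_j$ and $A=\eps^{-2}$ in Proposition \ref{exist}, with $R$ dyadic. We may assume that $R_0$ is dyadic too. The solution $u_R$ is high at $R$, and by induction it is high at $R_0$. Hence $u^+$ is high at $R_0$, and so is $-u^-$. Since $\cC\subset\Omega$ and $2\eps<|\cC\cap(B_1\setminus B_{1/2})|$, there is a point at which $u^+>0>u^-$. \qed

\appendix
\section{Auxiliary results}\label{SA}
\subsection{Known results on minimal graphs}
We use the classical theory in \cite{GT,Gi}. In a bounded convex domain, the Dirichlet problem with continuous boundary value has a unique solution, and the comparison principle holds. The solution is smooth up to any smooth open part of the boundary on which the boundary value is smooth. For smooth domains and boundary values it depends smoothly on parameters.

Let $u$ solve the equation in a convex domain $D$. The divergence theorem for the field $(-T(\nabla u),\nu)$ bounds the area of $\Sigma\cap\B_r(X)$ by the perimeter of the convex set $\B_r(X)\cap(D\times\R)$. Hence
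\begin{equation}\label{area}
\cH^n(\Sigma\cap\B_r(X))\le C(n)r^n.
\end{equation}

\begin{lemma}\label{compact}
Let convex domains $D_k$ converge locally in the Hausdorff distance to a convex domain $D$. Let $u_k$ be solutions in $D_k$, uniformly bounded on bounded sets. Then a subsequence converges in $C^\infty_{loc}(D)$ to a solution $u$ of the equation. Suppose also that $u_k=g_k$ on $\partial D_k\cap B_{R_k}$, where $R_k\to\infty$ and the continuous functions $g_k$ converge to $g$ locally uniformly in $\R^n$. Then $u$ has boundary value $g$, and $u_k(x_k)\to u(x)$ whenever $x_k\in\bar D_k$ and $x_k\to x$.
\end{lemma}
\begin{proof}
The first claim follows from the interior gradient estimate. For the second we use the barrier of \cite[Lemma 4.1]{JWZ}. If $\xi\in\partial D_k$, then $D_k\cap B_\delta(\xi)$ lies in a half ball centered at $\xi$. Let $v$ be the solution in this half ball with boundary value $A|x-\xi|^2$, so that $v\ge A|x-\xi|^2$. Given $\eps>0$, choose $\delta$ small and then $A$ large, uniformly for $\xi$ in a bounded set. Then $|u_k-g_k(\xi)|\le\eps+v$ in $D_k\cap B_\delta(\xi)$. Since $v(x)\to0$ as $x\to\xi$, the claim follows.
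\end{proof}

\begin{theorem}[\cite{EW}]\label{EWthm}
Let $u$ be a solution in a convex domain $D\subsetneq\R^n$ with $u=l$ on $\partial D$. Then $u$ is linear. If $D$ is not a half space, then $u=l$.
\end{theorem}

\begin{theorem}\label{gmt}
There are positive constants $\beta<1$, $c$ and $C$, depending only on $n$, with the following properties. Let $E$ minimize perimeter in $\B_r(X)$, where $X\in\partial E$ and $\partial E$ is smooth.
\begin{itemize}
\item[(a)] Both $E$ and its complement have volume at least $cr^{n+1}$ in $\B_r(X)$ \cite{Gi}.
\item[(b)] (Bombieri--Giusti \cite{BG}) Every nonnegative harmonic function $f$ on $\partial E\cap\B_r(X)$ satisfies $\sup f\le C\inf f$ on $\partial E\cap\B_{\beta r}(X)$.
\item[(c)] (De Giorgi; see \cite{Gi,Sa}) Suppose that $\partial E\cap\B_r(X)$ lies within distance $\eps r$ of a hyperplane, where $\eps\le c$. Then, in the cylinder of radius and half height $r/4$ centered at $X$, it is a single graph over that hyperplane, with slope at most $C\eps$.
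\end{itemize}
\end{theorem}

\subsection{A solution of the Neumann problem}
Let $0\in\Omega$, and let $e$ be a unit vector with $\Omega+te\subset\Omega$ for all $t\ge0$.

\begin{lemma}\label{volume}
We have $V(2r)\le2^nV(r)$, $V'(r)\le nV(r)/r$, and $\Lambda(t)\le C\Lambda(r)t/r$ for $t\ge r\ge1$.
\end{lemma}
\begin{proof}
The first two claims hold because $V(r)/r^n$ is nonincreasing. The set $\Omega\cap B_t$ contains at least $t/(3r)$ disjoint translates of $\Omega\cap B_r$ in the direction $e$. So $V(t)\ge V(r)t/(3r)$, and $\Lambda(t)\le\Lambda(r)+3rt/V(r)$. Finally $r^2/V(r)\le C\Lambda(r)$.
\end{proof}

The following is a nonlinear version of the familiar estimate of Green functions by volume growth; compare \cite{LY}.

\begin{lemma}\label{barrier}
There are a Lipschitz function $b$ on $\R^n$ with $1\le b\le C\Lambda(|x|)$, and a nonzero function $0\le\mu\in C_c^\infty(\Omega)$, such that
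\begin{equation}\label{weak}
\int_\Omega\big(T(\nabla b)\cdot\nabla\eta+\mu\eta\big)=0
\end{equation}
for all $\eta\in W^{1,1}(\Omega)$ with bounded support.
\end{lemma}
\begin{proof}
\emph{Step 1. Construction.} Let $\tilde T$ be the gradient of a smooth, radial, uniformly convex function with bounded Hessian, such that $\tilde T(p)=T(p)$ for $|p|\le1$. Choose $\sigma$ with $B_{4\sigma}\subset\Omega$. Let $\mu=m\mu_0$, where $0\le\mu_0\in C_c^\infty(B_\sigma)$ is fixed and nonzero, and $m>0$ is small. Let $D_k$, for large $k$, be smooth bounded convex domains that exhaust $\Omega$ and contain $B_{3\sigma}$ and $B_{3\sigma}(ke)$. By minimization we obtain $b_k$ with
\[
\Div\tilde T(\nabla b_k)=\mu-\mu(\cdot-ke)\mbox{ in }D_k,\qquad\partial_{\mathbf n}b_k=0\mbox{ on }\partial D_k,
\]
where $\mathbf n$ is the outer normal. It is smooth up to the boundary \cite{LU}, and we normalize $\min b_k=0$.

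By the maximum principle, the minimum of $b_k$ is attained in $\bar B_\sigma$ and the maximum in $\bar B_\sigma(ke)$. The interior Harnack inequality and gradient estimate then give $b_k\le Cm$ in $B_{2\sigma}$, and $|\nabla b_k|\le Cm$ in these two closed balls. Outside the balls, $|\nabla b_k|^2$ is a subsolution of the linearized equation. On $\partial D_k$ it satisfies $\partial_{\mathbf n}|\nabla b_k|^2\le0$, by convexity. So $|\nabla b_k|\le Cm\le1$ everywhere, once $m$ is small. A subsequence of $b_k+1$ converges in $C^1_{loc}(\Omega)$ to a $1$-Lipschitz function $b\ge1$. It satisfies \eqref{weak} for Lipschitz $\eta$, and hence for $\eta\in W^{1,1}$ by density.

\smallskip
\emph{Step 2. Growth.} Let $M(r)=\sup_{\Omega\cap B_r}b$. Testing the equation of $b_k$ with $(t-b_k)^+$ gives $\int_{\{b_k<t\}}|\nabla b_k|^2\le Ct$. Hence
\[
\int_{\Omega\cap B_r}|\nabla b|^2\le CM(r).
\]
By John's lemma, every convex domain $Q\subset B_r$ satisfies
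\begin{equation}\label{sobolev}
\left(\frac1{|Q|}\int_Q|f-f_Q|^{\frac n{n-1}}\right)^{\frac{n-1}n}\le\frac{C(n)r}{|Q|}\int_Q|\nabla f|,
\end{equation}
where $f_Q$ is the mean of $f$. Let $\bar b(r)$ be the mean of $b$ over $\Omega\cap B_r$, and let $r=2^N$. Applying \eqref{sobolev} at the radii $2^i$ and using the doubling of $V$, we get
\[
\bar b(r)\le C+C\int_\Omega\kappa|\nabla b|,\qquad\kappa=\sum_{i=1}^N\frac{2^i}{V(2^i)}\mathbf 1_{B_{2^i}}.
\]
Moreover $\int_\Omega\kappa^2\le4\sum_{i=1}^N4^i/V(2^i)\le C\Lambda(r)$.

By \eqref{weak}, $b$ is a positive subsolution of a uniformly elliptic equation with Neumann condition. Moser's iteration \cite{SC}, based on \eqref{sobolev} and doubling, gives $M(r/2)\le C\bar b(r)$. Therefore
\[
M(r/2)\le C+C\sqrt{M(r)\Lambda(r)}.
\]
By Lemma \ref{volume}, the numbers $q_N=M(2^N)/\Lambda(2^N)$ satisfy $q_{N-1}\le C+q_N/4$. Since $b$ is Lipschitz, $q_N\le C2^N$. Iterating the first inequality shows that $q_N$ is bounded. Finally, extend $b$ to $\R^n$ by composing with the nearest point projection onto $\bar\Omega$, which does not increase $|x|$.
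\end{proof}

\end{document}
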